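\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Compact families and $\mathcal{F}$-greedy bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beanland and Chu proved that for countable ordinals $\alpha<\beta$, some basis is $\cS_\alpha$-greedy without being $\cS_\beta$-greedy, where $\cS_\alpha$ is the Schreier family of order $\alpha$. We give a short proof in which one compactness argument replaces the repeated averages and the transfinite estimates on them. The space is the intersection of $c_0$ with a weighted $\ell_1$-space, and the argument applies to every compact hereditary family containing the singletons. We also include a direct proof of their characterization of $\cF$-(almost) greedy bases.

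The same weights yield an $(\alpha,\beta)$-quasi-greedy basis for every pair $(\alpha,\beta)$, including the range $\beta\geqslant\alpha+2$ left open by Beanland, Chu, Schlumprecht, and Zs\'ak.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a real or complex Banach space. By a \textit{basis} we mean a sequence $(e_n)_n$ with dense linear span in $X$ and with biorthogonal functionals $(e_n^*)_n$, both sequences being bounded. For $x\in X$ and a finite set $A\subset\N$, put
$$x_n\ =\ e_n^*(x),\qquad P_Ax\ =\ \sum_{n\in A}x_ne_n,\qquad 1_A\ =\ \sum_{n\in A}e_n.$$
A finite set $\Lambda$ is a \textit{greedy set} of $x$ if $|x_i|\geqslant|x_j|$ whenever $i\in\Lambda$ and $j\notin\Lambda$. Following Konyagin and Temlyakov \cite{KT}, we call the basis \textit{quasi-greedy} if there is a constant $K$ with $\|P_\Lambda x\|\leqslant K\|x\|$ for all such $x$ and $\Lambda$.

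Beanland and Chu \cite{BC} proposed comparing $P_\Lambda x$ only with those approximants whose supports lie in a prescribed family. All families in this paper consist of finite subsets of $\N$. A \textit{hereditary} family is a nonempty one that is closed under taking subsets.

\begin{defi}[\cite{BC}]
Let $\cF$ be hereditary. A basis is
\begin{enumerate}
\item \textit{$\cF$-greedy} if, for some $C$,
$$\|x-P_\Lambda x\|\ \leqslant\ C\Big\|x-\sum_{n\in A}a_ne_n\Big\|$$
whenever $\Lambda$ is a greedy set of $x$, $A\in\cF$, $|A|\leqslant|\Lambda|$, and the $a_n$ are scalars;
\item \textit{$\cF$-almost greedy} if this holds for the particular choice $a_n=x_n$;
\item \textit{$\cF$-unconditional} if $\sup_{A\in\cF}\|P_A\|<\infty$;
\item \textit{$\cF$-disjoint democratic} if, for some $\Delta$, we have $\|1_A\|\leqslant\Delta\|1_B\|$ whenever $A\in\cF$, $B$ is finite, $A\cap B=\emptyset$, and $|A|\leqslant|B|$.
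\end{enumerate}
\end{defi}

The family of all finite sets gives back the greedy, almost greedy, unconditional, and democratic bases. The classical characterizations in \cite{KT,DKKT} extend as follows.

\begin{thm}[{\cite[Theorems 1.5 and 1.7]{BC}}]\label{char}
Let $\cF$ be hereditary. The $\cF$-almost greedy bases are exactly the quasi-greedy, $\cF$-disjoint democratic ones. The $\cF$-greedy bases are exactly those which are, in addition, $\cF$-unconditional.
\end{thm}

For nonempty sets, $E<F$ stands for $\max E<\min F$, and $m\leqslant E$ for $m\leqslant\min E$; similar notation is read in the same way. Given a family $\cF$, let
$$\cF^+\ =\ \{\emptyset\}\cup\{E_1\cup\cdots\cup E_m\,:\, m\leqslant E_1<\cdots<E_m,\ \emptyset\neq E_i\in\cF\}.$$
The Schreier families of Alspach and Argyros \cite{AA} are given by $\cS_0=\{E:|E|\leqslant1\}$, by $\cS_{\alpha+1}=\cS_\alpha^+$, and, for a countable limit ordinal $\alpha$ with a chosen sequence $\alpha_m+1\nearrow\alpha$, by
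$$\cS_\alpha\ =\ \{\emptyset\}\cup\bigcup_{m\geqslant1}\{E\in\cS_{\alpha_m+1}\,:\,m\leqslant E\}.$$
It is standard that they are hereditary, contain the singletons, and are \textit{compact} as subsets of $\{0,1\}^{\N}$. (For compactness, note that a member of $\cS_\alpha$, $\alpha>0$, containing a given integer $n$ is a union of at most $n$ sets from a fixed finite list of earlier families. Inductively, no infinite set is a limit of members of $\cS_\alpha$.)

Our main purpose is a simple proof of the central result of \cite{BC}, namely that different ordinals define different classes of bases.

\begin{thm}[{\cite[Theorem 1.10]{BC}}]\label{main}
Whenever $\alpha<\beta$ are countable ordinals, some Banach space has a basis that is $\cS_\alpha$-greedy and fails to be $\cS_\beta$-greedy.
\end{thm}

The proof in \cite{BC} uses the repeated averages hierarchy of \cite{AMT}, a transfinite estimate for the Schreier norms of these averages, a lemma on the growth of their supports, separate examples for $\alpha=0$, and Theorem \ref{char}. A shorter estimate appears in \cite[Section 2]{BCSZ}. It is again a transfinite induction on repeated averages, and it relies on the recursive structure of maximal Schreier sets and on a nested choice of the families $\cS_{\alpha_m}$. Convex combinations with small Schreier norm are also built by transfinite induction in \cite[Section 3]{OTW}.

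We show that, to separate $\cS_\alpha$ from $\cS_{\alpha+1}$, one need not know how $\cS_\alpha$ was constructed. For any compact hereditary $\cF$ containing the singletons, Lemma \ref{weight} gives a sequence $w_n\geqslant0$ whose sums are bounded over $\cF$ and unbounded over $\cF^+$. The norm
$$\max\Big\{\|x\|_\infty,\ \sum_nw_n|x_n|\Big\}$$
then has the required properties, directly from the definitions. The whole proof is in Subsections \ref{sw} and \ref{sm}, which are independent of the other sections.

The last step of Lemma \ref{weight}, adding up successive probability vectors that are more and more spread out, is the familiar one from \cite{OTW,AMT,BC}. The new step is the passage to a subfamily for which such vectors exist automatically. It is in the spirit of Pt\'ak's lemma \cite{P}, which also derives small convex means from compactness but does not locate their supports. The norm is of Rosenthal--Woo type. Such norms were used for weighted greedy bases in \cite{BDKOW}, and the unconditional example of \cite{BC} is a blockwise variant.

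Beanland and Chu also distinguish the two ways in which an $\cS_\alpha$-greedy basis can fail at the next level.

\begin{defi}[\cite{BC}]
A quasi-greedy basis is \textit{$(\alpha,\beta)$-quasi-greedy} if unconditionality holds for $\cS_\alpha$ and fails for $\cS_{\alpha+1}$, while disjoint democracy holds for $\cS_\beta$ and fails for $\cS_{\beta+1}$. For $\alpha=\infty$, the first requirement is replaced by unconditionality; for $\beta=\infty$, the second is replaced by democracy.
\end{defi}

The pairs $(0,0)$, $(\alpha,\infty)$, and $(\infty,\alpha)$ are realized in \cite{BC}, where it is asked whether all pairs occur. Beanland, Chu, Schlumprecht, and Zs\'ak \cite{BCSZ} realized the countable pairs with $\beta\leqslant\alpha+1$ and left the others open. Lemma \ref{weight} lets us recover these results and settle the remaining cases together.

\begin{thm}\label{pairs}
Let each of $\alpha$ and $\beta$ be a countable ordinal or $\infty$. Then there is a normalized Schauder basis that is $(\alpha,\beta)$-quasi-greedy.
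\end{thm}

\section{Characterizing $\mathcal{F}$-(almost) greedy bases}

Theorem \ref{char} is obtained in \cite{BC} through an auxiliary notion, Property (A, $\cF$). Here we observe that the classical estimates of \cite{W,DKKT} give it directly.

Splitting real and imaginary parts by sign shows that
\begin{equation}\label{four}
\sum_{n\in D}|b_n|\ \leqslant\ 4\max_{E\subset D}\Big|\sum_{n\in E}b_n\Big|
\end{equation}
for finitely many scalars $b_n$. Applying a norming functional, we get, for vectors $z_n$ and scalars $|a_n|\leqslant1$,
\begin{equation}\label{convex}
\Big\|\sum_{n\in D}a_nz_n\Big\|\ \leqslant\ 4\max_{E\subset D}\Big\|\sum_{n\in E}z_n\Big\|.
\end{equation}

\begin{lem}\label{trunc}
Suppose that the basis is quasi-greedy with constant $K$. If $B\neq\emptyset$ is a greedy set of $u$ and $t=\min_{n\in B}|u_n|$, then $t\|1_B\|\leqslant8K^2\|u\|$.
\end{lem}

\begin{proof}
Assume $t>0$. List $B$ as $n_1,\ldots,n_r$ so that the numbers $\lambda_i=t/|u_{n_i}|$ are nondecreasing, and put $\lambda_0=0$. Since $\lambda_r=1$,
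$$z\ :=\ t\sum_{n\in B}\sgn(u_n)e_n\ =\ \sum_{i=1}^r(\lambda_i-\lambda_{i-1})\big(P_Bu-P_{\{n_1,\ldots,n_{i-1}\}}u\big)$$
has norm at most $2K\|u\|$. Every subset of $B$ is a greedy set of $z$, so \eqref{convex} gives $t\|1_B\|\leqslant4K\|z\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
An $\cF$-almost greedy basis is quasi-greedy (take $A=\emptyset$) and $\cF$-disjoint democratic (take $x=1_A+1_B$ and $\Lambda=B$). An $\cF$-greedy basis is $\cF$-almost greedy. It is also $\cF$-unconditional: each $A\in\cF$ is a greedy set of $x+s1_A$ for large $s$, whence $\|x-P_Ax\|\leqslant C\|x\|$.

Conversely, let the basis be quasi-greedy and $\cF$-disjoint democratic, with constants $K$ and $\Delta$. Let $\Lambda$ be a greedy set of $x$, and let $A\in\cF$ satisfy $|A|\leqslant|\Lambda|$. We may assume $A\neq\Lambda$. Put $u=x-P_Ax$, $B=\Lambda\setminus A$, and $D=A\setminus\Lambda$. Then $B$ is a nonempty greedy set of $u$, $|D|\leqslant|B|$, and $|x_n|\leqslant t:=\min_{i\in B}|u_i|$ on $D$. By \eqref{convex} and Lemma \ref{trunc},
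$$\|P_Dx\|\ \leqslant\ 4t\max_{E\subset D}\|1_E\|\ \leqslant\ 4t\Delta\|1_B\|\ \leqslant\ 32\Delta K^2\|u\|.$$
As $x-P_\Lambda x=u-P_Bu+P_Dx$, we conclude that
$$\|x-P_\Lambda x\|\ \leqslant\ (1+K+32\Delta K^2)\|x-P_Ax\|.$$
Finally, $x-P_Ax=(I-P_A)(x-\sum_{n\in A}a_ne_n)$ for all scalars $a_n$, so $\cF$-unconditionality turns this into the $\cF$-greedy inequality.
\end{proof}

\section{Weights and $\mathcal{S}_\alpha$-greedy bases}

\subsection{A weight that separates $\mathcal{F}$ from $\mathcal{F}^+$}\label{sw}

A \textit{weight} is a sequence $w=(w_n)_n$ in $[0,\infty)$. We write $w(A)=\sum_{n\in A}w_n$ and say that $w$ is \textit{bounded on} $\cF$ if $\{w(A):A\in\cF\}$ is bounded. Deleting $1,\ldots,n$ from a set changes its weight by at most $w_1+\cdots+w_n$. Hence, for hereditary $\cF$ and every $n$,
\begin{equation}\label{tail}
\text{a weight unbounded on $\cF$ is unbounded on $\{E\in\cF:E>n\}$.}
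\end{equation}

\begin{lem}\label{weight}
Let $\cF$ be a compact hereditary family containing the singletons. Then some weight is bounded on $\cF$ and unbounded on $\cF^+$.
\end{lem}

\begin{proof}
Call a subfamily $\cG\subset\cF$ \textit{large} if every weight bounded on $\cG$ is bounded on $\cF$. Large families are nonempty, because the weight $w_n=n$ is unbounded on $\cF$.

Start with $\cG_0=\cF$ and $k_0=0$. For as long as possible, choose an integer $k_{r+1}>k_r$ such that
$$\cG_{r+1}\ =\ \{A\in\cG_r\,:\,A\text{ meets }(k_r,k_{r+1}]\}$$
is large. This process stops. Otherwise, pick $A_r\in\cG_r$ for each $r$; a cluster point of $(A_r)_r$ belongs to $\cF$ and meets every interval $(k_r,k_{r+1}]$, although it is a finite set. So we have a large family $\cG$ and an integer $k\geqslant0$ such that none of the families
$$\cG(n)\ =\ \{A\in\cG\,:\,A\text{ meets }(k,n]\},\qquad n>k,$$
is large.

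Thus, for each $n>k$, some weight $u$ is bounded on $\cG(n)$ and unbounded on $\cF$. By \eqref{tail}, there are sets $E\in\cF$ with $E>n$ and $u(E)$ arbitrarily large. Restricting $u$ to such a set and dividing by $u(E)$ gives a weight of total mass $1$ that is uniformly as small as we wish on $\cG(n)$. We can therefore choose successively
$$k\ <\ n_1\ <\ E_1\ <\ n_2\ <\ E_2\ <\ \cdots,\qquad E_j\in\cF,$$
and weights $\mu_j$ of mass $1$ supported in $E_j$, with $\mu_j(A)\leqslant2^{-j}$ for all $A\in\cG(n_j)$.

Let $w=\sum_j\mu_j$. If $A\in\cG$ has positive weight and $E_i$ is the first block that it meets, then $A\in\cG(n_j)$ for all $j>i$, so
$$w(A)\ \leqslant\ 1+\sum_{j>i}2^{-j}\ \leqslant\ 2.$$
Since $\cG$ is large, $w$ is bounded on $\cF$. On the other hand, $E_m\cup\cdots\cup E_{2m-1}$ belongs to $\cF^+$ and has weight $m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sm}

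\begin{prop}\label{space}
Let $\cF$ and $\cG$ be hereditary families containing the singletons, and let $0<\varepsilon\leqslant1$. If some weight $w$ is bounded on $\cF$ and unbounded on $\cG$, then there is a normalized $1$-unconditional basis that is $\cF$-greedy with constant $1+\varepsilon$ and is not $\cG$-almost greedy.
\end{prop}

\begin{proof}
The restriction of $w$ either to the even or to the odd integers is still unbounded on $\cG$, so we may assume that $w$ vanishes infinitely often. After scaling, $w(A)\leqslant\varepsilon$ for all $A\in\cF$. Let $X$ be the space of all $x\in c_0$ for which
$$\|x\|\ =\ \max\Big\{\|x\|_\infty,\ \sum_nw_n|x_n|\Big\}$$
is finite. The unit vectors form a normalized $1$-unconditional basis of $X$.

Let $\Lambda$ be a greedy set of $x$, and let $y=x-\sum_{n\in A}a_ne_n$ with $A\in\cF$ and $|A|\leqslant|\Lambda|$. For $n\notin\Lambda$, the set $\Lambda\cup\{n\}$ has an element $i\notin A$, and $|x_n|\leqslant|x_i|=|y_i|$. Hence $\|x-P_\Lambda x\|_\infty\leqslant\|y\|_\infty$. As $x$ and $y$ agree off $A$, it also follows that
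$$\sum_{n\notin\Lambda}w_n|x_n|\ \leqslant\ \sum_{n\notin A}w_n|y_n|+w(A)\|y\|_\infty\ \leqslant\ (1+\varepsilon)\|y\|.$$
So the basis is $\cF$-greedy with constant $1+\varepsilon$.

Given a nonempty $A\in\cG$, choose $B>A$ with $|B|=|A|$ and $w(B)=0$. Then $B$ is a greedy set of $x=1_A+1_B$, and
\begin{equation}\label{fail}
\|x-P_Bx\|\ =\ \|1_A\|\ \geqslant\ w(A),\qquad\|x-P_Ax\|\ =\ \|1_B\|\ =\ 1.
\end{equation}
Since $w$ is unbounded on $\cG$, the basis is not $\cG$-almost greedy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First note that
\begin{equation}\label{mono}
\text{a weight unbounded on $\cS_\gamma$ is unbounded on $\cS_\beta$ for all $\beta\geqslant\gamma$.}
\end{equation}
This follows by induction on $\beta$. At successors, use $\cF\subset\cF^+$. At a limit $\beta>\gamma$, choose $m$ with $\beta_m+1\geqslant\gamma$ and apply \eqref{tail} to $\cS_{\beta_m+1}$.

Lemma \ref{weight} provides a weight that is bounded on $\cS_\alpha$ and unbounded on $\cS_{\alpha+1}$, hence on $\cS_\beta$. Now apply Proposition \ref{space}.
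\end{proof}

\begin{rek}\label{uncond}
This basis is $(\infty,\alpha)$-quasi-greedy. Indeed, $\|1_A\|=1\leqslant\|1_B\|$ for all nonempty $A\in\cS_\alpha$ and all nonempty finite $B$, while \eqref{fail} rules out $\cS_{\alpha+1}$-disjoint democracy.
\end{rek}

\subsection{Comparing two families}

Proposition \ref{space} has a converse, so nothing was lost by looking only at weights. Together with \eqref{mono}, the converse also shows that $\cS_\beta$-greedy bases are $\cS_\alpha$-greedy for $\alpha<\beta$, which is \cite[Corollary 1.9]{BC}.

\begin{prop}
Let $\cF$ and $\cG$ be hereditary families containing the singletons. Every $\cF$-greedy basis is $\cG$-greedy if and only if every weight bounded on $\cF$ is bounded on $\cG$.
\end{prop}

\begin{proof}
Necessity follows from Proposition \ref{space}. If the condition on weights holds, there is $M$ with $\sup_{\cG}w\leqslant M\sup_{\cF}w$ for all weights $w$; otherwise, we could add up weights $w^j$ with $\sup_\cF w^j\leqslant2^{-j}$ and $\sup_\cG w^j\geqslant j$. Given vectors $z_n$, apply this to $w_n=|x^*(z_n)|$, where $\|x^*\|\leqslant1$. By \eqref{four},
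$$\sup_{A\in\cG}\Big\|\sum_{n\in A}z_n\Big\|\ \leqslant\ 4M\sup_{E\in\cF}\Big\|\sum_{n\in E}z_n\Big\|.$$
The choice $z_n=x_ne_n$ transfers unconditionality from $\cF$ to $\cG$. The choice $z_n=e_n$ on a given $A\in\cG$, with $z_n=0$ elsewhere, transfers disjoint democracy. Theorem \ref{char} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{pairs}}

Remark \ref{uncond} and the unit vector basis of $\ell_2$ cover the case $\alpha=\infty$. To obtain conditional bases, we add partial sums to the norm, as in \cite{KT}, and control greedy sums by means of Schreier sets, an idea going back to \cite{DKK}.

Each space below is a completion of $c_{00}$ in which the unit vectors form a normalized monotone Schauder basis. A greedy set of $x$ is also a greedy set of $P_{[1,M]}x$ for all large $M$, so it suffices to check our estimates on $c_{00}$.

\subsection{An $(\alpha,\infty)$-quasi-greedy basis for $\alpha\geqslant1$}

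Fix a countable ordinal $\alpha\geqslant1$. The recursive definition gives $\cS_1\subset\cS_\alpha$ (take $m=1$ at each stage). By Lemma \ref{weight}, there is a weight $w$, unbounded on $\cS_{\alpha+1}$, with $w(A)\leqslant1$ for all $A\in\cS_\alpha$. For $N\in\N\cup\{\infty\}$ and $x\in c_{00}$, let
$$|x|_N\ =\ \max\Big\{\sup_{A\in\cS_\alpha,\,|A|\leqslant N}\ \sum_{n\in A}|x_n|,\ \ \sup_{m\leqslant N}\Big|\sum_{n=1}^mx_n\Big|\Big\}.$$

\begin{lem}\label{local}
These norms have the following properties.
\begin{enumerate}
\item $\frac12\min\{|B|,N\}\leqslant|1_B|_N\leqslant\min\{|B|,N\}$ for every finite set $B$.
\item $|P_Ax|_N\leqslant|x|_N$ for every $A\in\cS_\alpha$.
\item $|P_\Lambda x|_N\leqslant3|x|_N$ for every greedy set $\Lambda$ of $x$.
\item For every nonempty finite set $E$, there are $x$ supported in $E$ and $D\subset E$ such that $|x|_N\leqslant1$ for all $N$, and $|P_Dx|_N\geqslant w(E)/2$ for $N\geqslant\max E$.
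\end{enumerate}
\end{lem}

\begin{proof}
The upper bound in (1) is clear. The lower bound holds because the last $\lceil|B|/2\rceil$ elements of $B$ form a set in $\cS_1$.

Coordinate projections do not increase the first supremum, so in (2) and (3) we need only estimate the partial sums up to $m\leqslant N$. For (2), observe that $A\cap[1,m]$ is a member of $\cS_\alpha$ with at most $N$ elements. For (3), let
$$r\ =\ |\Lambda\cap[1,m]|,\qquad U\ =\ \Lambda\cap(r,m],\qquad V\ =\ [1,r]\setminus\Lambda.$$
Then $|U|=|V|\leqslant r\leqslant N$, and so $U\in\cS_1$. Since $\Lambda$ is greedy, $\sum_{V}|x_n|\leqslant\sum_{U}|x_n|$. Therefore,
$$\Big|\sum_{n\in\Lambda\cap[1,m]}x_n\Big|\ =\ \Big|\sum_{n=1}^rx_n+\sum_{n\in U}x_n-\sum_{n\in V}x_n\Big|\ \leqslant\ 3|x|_N.$$

For (4), go through $E$ in increasing order. Put $x_n=-w_n$ if the sum of the preceding coefficients is positive, and $x_n=w_n$ otherwise. As $w_n\leqslant1$, all partial sums lie in $[-1,1]$, so $|x|_N\leqslant1$. Let $D$ be a sign class carrying at least half of the weight of $E$.
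\end{proof}

Applying (4) to sets $E\in\cS_{\alpha+1}$ of large weight, we see that the norm with $N=\infty$ makes the unit vectors an $(\alpha,\infty)$-quasi-greedy basis.

\subsection{An $(\alpha,\beta)$-quasi-greedy basis for $\alpha\geqslant1$}\label{both}

Keep $\alpha$ and $w$, and let $\beta$ be any countable ordinal. Take a weight $v$, unbounded on $\cS_{\beta+1}$, with $v(A)\leqslant1$ for all $A\in\cS_\beta$. As in \cite{BCSZ}, we let unconditionality and democracy fail on alternating scales.

Put $q_0=1$. Using \eqref{tail}, choose in turn $E_k\in\cS_{\alpha+1}$ and $F_k\in\cS_{\beta+1}$, with maxima $p_k$ and $q_k$ respectively, so that
$$E_k>q_{k-1},\quad w(E_k)\geqslant kq_{k-1},\qquad F_k>2p_k,\quad v(F_k)\geqslant kp_k.$$
Let $H=\bigcup_kF_k$, and complete $c_{00}$ under the norm
\begin{equation}\label{norm}
\|x\|\ =\ \max\Big\{\sup_{k\geqslant1}\frac{|x|_{p_k}}{q_{k-1}},\ \sum_{n\in H}v_n|x_n|\Big\}.
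\end{equation}

By Lemma \ref{local} (2) and (3), the basis is $\cS_\alpha$-unconditional and quasi-greedy. Since $E_k\cap H=\emptyset$, part (4) gives sets $D_k\subset E_k$ with
\begin{equation}\label{bad}
\|P_{D_k}\|\ \geqslant\ \frac{w(E_k)}{2q_{k-1}}\ \geqslant\ \frac k2.
\end{equation}
Hence the basis is not $\cS_{\alpha+1}$-unconditional.

Next, let $\varphi(m)=\sup_j\min\{m,p_j\}/q_{j-1}$. This function is nondecreasing, and $\varphi(1)=1$. By part (1), every finite set $B$ satisfies
\begin{equation}\label{dem}
\max\Big\{\frac{\varphi(|B|)}2,\ v(B\cap H)\Big\}\ \leqslant\ \|1_B\|\ \leqslant\ \max\{\varphi(|B|),\ v(B\cap H)\}.
\end{equation}
If $\emptyset\neq A\in\cS_\beta$ and $|A|\leqslant|B|$, it follows that $\|1_A\|\leqslant\varphi(|A|)\leqslant2\|1_B\|$. So the basis is $\cS_\beta$-disjoint democratic.

Finally, $\varphi(q_k)\leqslant p_k$, because the terms with $j\leqslant k$ are at most $p_k$ and the others are at most $1$. The complement of $H$ is infinite, so it contains a set $B$ with $|B|=|F_k|\leqslant q_k$. By \eqref{dem}, $\|1_B\|\leqslant p_k$, whereas $\|1_{F_k}\|\geqslant kp_k$. Thus the basis is not $\cS_{\beta+1}$-disjoint democratic.

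\subsection{A $(0,\beta)$-quasi-greedy basis}

For countable $\beta$, we rearrange the $(1,\beta)$-quasi-greedy basis of Subsection \ref{both}. Let $\pi$ be the permutation that reverses each interval $(q_{k-1},2p_k]$ and fixes all other integers, and consider $(e_{\pi(n)})_n$. This is still a quasi-greedy basis. It is a Schauder basis because $\pi$ maps each initial segment onto a union of at most two intervals.

As $\pi$ fixes every point of $H$, the new basis satisfies \eqref{dem}, so both conclusions about democracy persist. Like every basis, it is $\cS_0$-unconditional. However, $\pi(D_k)>p_k\geqslant|D_k|$, so $\pi(D_k)\in\cS_1$. The projection that the new basis associates with $\pi(D_k)$ is the operator in \eqref{bad}. Hence the basis is not $\cS_1$-unconditional.

For the pair $(0,\infty)$, carry out this construction with $\beta=0$ and omit the sum over $H$ from \eqref{norm}. Then $\varphi(|B|)/2\leqslant\|1_B\|\leqslant\varphi(|B|)$ for all finite $B$, so the basis is democratic, while quasi-greediness and \eqref{bad} are unaffected. This proves Theorem \ref{pairs}. \qed

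\begin{rek}
In \cite{BCSZ}, $\cS_\beta$-democracy is defined without requiring $A\cap B=\emptyset$. Our upper estimates do not use disjointness, and our counterexamples are disjoint pairs, so Theorem \ref{pairs} holds under either definition.
\end{rek}

\section{Future research}

The spaces in Theorem \ref{pairs} are built for the purpose. It would be interesting to know which pairs $(\alpha,\beta)$ occur among the bases of a given classical space, such as $\ell_1$ or $\ell_2$.

Our proofs work for every choice of the sequences $(\alpha_m)_m$ at limit ordinals. That choice does enter the study of another question from \cite{BC}, on bases that are $\cS_\alpha$-greedy for all countable $\alpha$ at once. We do not address that question, and refer to \cite{S,BR} for its connection with cardinal invariants.

\begin{thebibliography}{99}

\bibitem{AA} D. E. Alspach and S. A. Argyros, Complexity of weakly null sequences, \textit{Dissertationes Math.} \textbf{321} (1992), 1--44.

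\bibitem{AMT} S. A. Argyros, S. Mercourakis, and A. Tsarpalias, Convex unconditionality and summability of weakly null sequences, \textit{Israel J. Math.} \textbf{107} (1998), 157--193.

\bibitem{BC} K. Beanland and H. V. Chu, Schreier families and $\mathcal{F}$-(almost) greedy bases, \textit{Canad. J. Math.} \textbf{76} (2024), 1379--1399; arXiv:2211.01030.

\bibitem{BCSZ} K. Beanland, H. V. Chu, Th. Schlumprecht, and A. Zs\'ak, Lower-order refinements of greedy approximation, arXiv:2504.05533.

\bibitem{BR} K. Beanland and C. Rosendal, Transfinite Schreier families and cardinal invariants, arXiv:2608.28900.

\bibitem{BDKOW} P. M. Bern\'a, S. J. Dilworth, D. Kutzarova, T. Oikhberg, and B. Wallis, The weighted Property (A) and the greedy algorithm, arXiv:1803.05052.

\bibitem{DKK} S. J. Dilworth, N. J. Kalton, and D. Kutzarova, On the existence of almost greedy bases in Banach spaces, \textit{Studia Math.} \textbf{159} (2003), 67--101.

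\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova, and V. N. Temlyakov, The thresholding greedy algorithm, greedy bases, and duality, \textit{Constr. Approx.} \textbf{19} (2003), 575--597.

\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, A remark on greedy approximation in Banach spaces, \textit{East J. Approx.} \textbf{5} (1999), 365--379.

\bibitem{OTW} E. Odell, N. Tomczak-Jaegermann, and R. Wagner, Proximity to $\ell_1$ and distortion in asymptotic $\ell_1$ spaces, \textit{J. Funct. Anal.} \textbf{150} (1997), 101--145.

\bibitem{P} V. Pt\'ak, A combinatorial lemma on the existence of convex means and its application to weak compactness, \textit{Proc. Sympos. Pure Math.} \textbf{7} (1963), 437--450.

\bibitem{S} M. Shiliaev, On unconditionality and higher-order Schreier unconditionality, arXiv:2510.02783.

\bibitem{W} P. Wojtaszczyk, Greedy algorithm for general biorthogonal systems, \textit{J. Approx. Theory} \textbf{107} (2000), 293--314.

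\end{thebibliography}

\end{document}
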